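# An elementary proof of Neumann's theorem on primitive groups of degree 3p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peter Neumann determined the possible ranks, subdegrees and character degrees of a primitive, not 2-transitive, permutation group of degree $3p$. His proof uses a deep theorem of Feit on linear groups and then analyses eight decompositions of the permutation character. We give a short proof of the whole theorem that uses only textbook facts and has two main cases.

## 1. Introduction

**Theorem** (Neumann [N]). *Let $p\ge5$ be prime and let $G$ be a primitive permutation group of degree $3p$ that is not 2-transitive. Then its permutation character is multiplicity-free, and one of the following rows holds, with $a\in\mathbb Z$.*

| Type | $p$ | Non-trivial subdegrees | Non-principal character degrees |
|---|---|---|---|
| II | $48a^2+30a+5$ | $2(8a+3)(3a+1),\ 8(4a+1)(3a+1)$ | $p,\ 2p-1$ |
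| III | $3a^2+3a+1$ | $a(3a+1),\ 2(a+1)(3a+1)$ | $2p,\ p-1$ |
| IV | $3a^2+3a+1$ | $a(3a+1)$, and $(a+1)(3a+1)$ twice | $p,\ p,\ p-1$ |
| VII | $7$ | $4,\ 8,\ 8$ | $8,\ 6,\ 6$ |
| VII | $19$ | $6,\ 20,\ 30$ | $20,\ 18,\ 18$ |
| VII | $31$ | $20,\ 32,\ 40$ | $32,\ 30,\ 30$ |

*In type II, $a$ is even. In type III, $a\ne1$. In type IV, either $a$ is even and the last two suborbits are paired, or $a$ is odd and negative. Apart from that pair, all suborbits are self-paired.*

The type numbers are Neumann's. We let $a$ have either sign, and the substitution $a\mapsto-1-a$ gives the other rows of his summary table, including $p=48a^2+66a+23$. The rank is always at most 4. It is 3 for the primes of type II, since only that row has $p\equiv2\pmod3$.

**Previous proofs.** The theorem extends Wielandt's theorem on degree $2p$ [W, §31]. Neumann's proof, written in 1969, uses theorems of Jordan and Manning, Feit's theorem on faithful characters of degree less than $p-1$, and the subgroup structure of $\mathrm{PSL}(2,q)$. These leave eight decompositions of the permutation character, which he then analyses. Anagnostopoulou-Merkouri and Cameron [AC] carry that analysis over to coherent configurations, taking the eight decompositions as hypotheses. They also record overlapping work of Scott and Tamaschke, which I have not seen. The classification of finite simple groups gives a list of the groups themselves [LS], at far greater cost.

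**What is new.** The contribution is the proof.

1. A direct rationality argument (§3) replaces Feit's theorem, the Jordan–Manning theorems and the study of $\mathrm{PSL}(2,q)$.
2. The eight decompositions are replaced by two cases. The two hardest Diophantine problems, self-paired type IV and the one leading to $p=31$, are each settled by the arithmetic–geometric mean inequality (§§4–5).
3. The parity of $a$ in type II is proved directly (§6). In [N, §12] it rests on a statement about Sylow normalisers that is not proved there.

**Borrowed ideas.** From [N] I take the trace method, the integers $\epsilon_i$, the pair of integers in §4.3, the divisibility in §5.1 and the fixed-point count in §6. All are derived afresh here. Splitting into the eigenspaces of a semiregular element is standard (see [RJ]). Algebras of invariant functions go back to Wielandt, and the reduction of characters modulo $p$ is in the spirit of [HU].

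## 2. Standard facts and notation

Put $n=3p$ and $m=p-1$. Let $G$ act on $\Omega$ with rank $r\ge3$. Let $A_0=I,A_1,\dots,A_{r-1}$ be the adjacency matrices of its orbitals, with row sums $k_i$. They span the centraliser algebra $\mathcal A$ of $G$ on $V=\mathbb C^\Omega$. We have $\operatorname{tr}A_iA_j^{\mathsf T}=nk_i\delta_{ij}$. By arc-transitivity, $\operatorname{tr}A_i^3$ is a non-negative multiple of $nk_i$.

For a character $\theta$ of $\mathcal A$ write $\theta_i=\theta(A_i)$. These *values* are algebraic integers, and $\theta(A_i^{\mathsf T})=\overline{\theta_i}$. The constant functions afford the character $k$ with values $k_i$. We use the following standard facts ([W, Chapter V], [H]).

**(F1)** We have $V=\bigoplus V_\theta$, summed over the irreducible characters $\theta$ of $\mathcal A$. The $V_\theta$ are the isotypic components both for $\mathcal A$ and for $G$. The multiplicity $f_\theta$ of $\theta$ in $V$ is the degree of the corresponding irreducible character of $G$, and that character has multiplicity $\theta(I)$. Also $V_k=\mathbb C$ and $r=\sum\theta(I)^2$.

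**(F2)** For linear functionals on $\mathcal A$ put
$$\langle\phi,\psi\rangle=\sum_{i\ge0}\phi(A_i)\overline{\psi(A_i)}/k_i .$$
Distinct irreducible characters are orthogonal, and $\langle\theta,\theta\rangle=n\theta(I)/f_\theta$. In particular, $\sum_{i\ge1}\theta_i=-1$ for linear $\theta\ne k$.

From now on $i$ ranges over $1,\dots,r-1$. Primitivity gives the following.

**(F3)** Non-trivial normal subgroups are transitive, so $G$ is faithful on $V_\theta$ for $\theta\neq k$. The orbital graphs are connected, so $\theta_i<k_i$ for every real linear $\theta\ne k$. The only $G$-invariant unital subalgebras of $V$, under pointwise multiplication, are $\mathbb C$ and $V$.

Also $k_i\ne2$. Otherwise the support of $A_iA_i^{\mathsf T}-2I$ would be a connected invariant graph of valency at most 2. This would be an $n$-gon, whose automorphism group is imprimitive.

### The eigenspaces of an element of order $p$

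Let $N$ be a minimal normal subgroup of $G$, and $P$ a Sylow $p$-subgroup of $N$. Since $N$ is transitive and $n<p^2$, the group $P$ has three orbits of length $p$. The kernels on these orbits have index $p$, so they cannot cover $P$. Hence some $g\in P$ is a product of three $p$-cycles.

Let $\zeta$ be a primitive $p$th root of unity. For $j\in\mathbb F_p$ put
$$E_j=\{v\in V: v(\omega g)=\zeta^jv(\omega)\text{ for all }\omega\}.$$
This is a 3-dimensional $\mathcal A$-module. If $\Sigma$ contains one point of each cycle of $g$, the character of $E_j$ is
$$\rho^{(j)}=\sum_{t\in\mathbb F_p}\zeta^{jt}d_t,\qquad\text{where}\quad d_t(M)=\sum_{\omega\in\Sigma}M(\omega,\omega g^t).\tag{1}$$
Write $\rho=\rho^{(1)}$ and $E_0=\mathbb C\oplus T$, where $T$ consists of the functions in $E_0$ with sum zero. The character $\tau$ of the 2-dimensional module $T$ is rational.

Field automorphisms of $\mathbb C$ act on functions and characters through their values. We call the images *conjugates*. They permute the $V_\theta$, and they permute the $E_j$ with $j\ne0$ transitively. If $\theta$ has values in $\mathbb Q(\zeta)$, then $\theta^{(j)}$ denotes its conjugate under $\zeta\mapsto\zeta^j$.

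Let $R$ be the sum of those $V_\theta$ for which $\theta$ does not occur in $E_0$, and put $R_j=R\cap E_j$. The $R_j$ with $j\ne0$ are conjugate. By (F1), *$R$ is the largest $G$-submodule of $V$ with no non-zero $g$-fixed vector*.

For subspaces $X,Y$ of $V$, let $XY$ be the span of the pointwise products. It is a $G$-module if $X$ and $Y$ are. Note that $E_j\overline{E_l}\subseteq E_{j-l}$.

## 3. The character $\rho$ is rational

**Lemma 1.** *Every irreducible constituent $\alpha$ of $T$ occurs in every $E_j$.*

*Proof.* By faithfulness, $\alpha$ occurs in some $E_j$ with $j\ne0$. If $\alpha$ has values in $\mathbb Q(\sqrt{-3})$ we are done, because the automorphisms fixing $\sqrt{-3}$ permute these $E_j$ transitively.

Suppose it does not. Then $T=\mathbb Cu\oplus\mathbb Cv$, where $u$ affords $\alpha$ and a conjugate $v$ of $u$ affords $\beta\ne\alpha$. The functions $u,v$ are orthogonal and have the same support. Every automorphism preserves $\{\alpha,\beta\}$, so it suffices to show that $\alpha$ and $\beta$ occur together in some $E_j$ with $j\neq0$.

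If they do not, the $g$-fixed space of the $G$-module $V_\alpha\overline{V_\beta}$ is the line spanned by $u\bar v$. A $G$-submodule is the sum of its intersections with the $V_\theta$, so this line is $\mathbb C$, $\mathbb Cu$ or $\mathbb Cv$. Orthogonality excludes $\mathbb C$. Hence one of $u,v$ has constant modulus on its support.

The three values of that function sum to zero. Up to order and scaling, they are therefore $1,-1,0$ or the three cube roots of unity. So $\alpha$ and $\beta$ have values in $\mathbb Q(\sqrt{-3})$, a contradiction. ∎

Lemma 1 leaves two cases.

* **Case A:** $\rho=\tau+\nu$ for a linear character $\nu\ne k$.
* **Case B:** $\tau=2\lambda$, and $\lambda$ occurs exactly once in $\rho$.

**Lemma 2.** *In Case A, $\rho$ is rational.*

*Proof.* The values of $\nu$ lie in $\mathbb Q(\zeta)$. Suppose that $H=\{j:\nu^{(j)}=\nu\}$ is a proper subgroup of $\mathbb F_p^*$.

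First suppose that $\nu$ occurs in $T$. Then $\tau=\nu+\nu'$, where $\nu'$ is the only other conjugate of $\nu$. So $r=3$ and $f_\nu=f_{\nu'}=(n-1)/2$. The equation $\operatorname{tr}A_1=0$ forces $k_1=(n-1)/2$ and $\nu_1+\nu'_1=-1$. Then $\operatorname{tr}A_1A_1^{\mathsf T}=nk_1$ gives $|\nu_1-\nu_1'|^2=n$. Thus the rational number $(\nu_1-\nu'_1)^2$ is $\pm3p$. This is impossible, since $\sqrt{\pm3p}\notin\mathbb Q(\zeta)$.

So for $j\ne0$ the space $R_j$ is a line $\mathbb Cu_j$ affording $\nu^{(j)}$. These lines are conjugate, so a zero of one $u_j$ would be a common zero of the $G$-module $R$. By transitivity, the $u_j$ have no zeros.

Let $x\in\mathbb F_p^*\setminus H$. Since $H$ and $xH$ are disjoint, the $G$-module $V_\nu\overline{V_{\nu^{(x)}}}$ has no non-zero $g$-fixed vector. It therefore lies in $R$, and so $u_1\bar u_x$ is proportional to $u_{1-x}$.

Since $2(|H|-1)<p-2$, we can choose $x\ne0,1$ with both $x$ and $1-x$ outside $H$. Then
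$$|u_1||u_x|\propto|u_{1-x}|\qquad\text{and}\qquad|u_1||u_{1-x}|\propto|u_x|,$$
so $|u_1|$ is constant. This says that $R_1R_{-1}=\mathbb C$. By conjugacy, $R_jR_{-j}=\mathbb C$ for all $j\ne0$.

The only $g$-fixed vectors in the $G$-module $RR$ are therefore the constants, and so $RR\subseteq\mathbb C\oplus R$. Hence $\mathbb C\oplus R$ is an invariant subalgebra of dimension $p$, contrary to (F3). ∎

**Lemma 3.** *In Case B, $\rho$ is rational. Moreover, either $R_1$ is irreducible and $r=6$, or $R_1$ has two distinct linear constituents and $r=4$.*

*Proof.* Here $\lambda$ is rational, $f_\lambda=p+1$ and $\dim R_1=2$. Take the indicator functions of the cycles of $g$ as a basis of $E_0$. Then $A_i$ acts by the integer matrix $\lambda_iI+\frac13(k_i-\lambda_i)J$, where $J$ is the all-ones matrix. The integers $\frac13(k_i-\lambda_i)$ are positive and sum to $p$. Hence
$$k_i\equiv\lambda_i\pmod 3,\qquad k_i\not\equiv\lambda_i\pmod p.\tag{2}$$

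*Step 1: $R_1$ and $R_j$ have a common constituent for every $j\ne0$.* The numbers $d_t(A_i)$ are non-negative, so (1) gives
$$\sum_{l\in\mathbb F_p}\langle\rho^{(l)},\rho^{(jl)}\rangle=p\sum_t\langle d_{jt},d_t\rangle\ge p\langle d_0,d_0\rangle=3n.$$
If $R_1$ and $R_j$ had no common constituent, neither would $R_l$ and $R_{jl}$ for any $l\ne0$. By (F2), the left side would then be
$$n+\frac{4n}{p+1}+\frac{(p-1)n}{p+1}<3n.$$

*Step 2: $R_1$ has no linear constituent with values in $\mathbb Q(\zeta)$.* Otherwise $R_1$ affords $\mu+\nu$, where both characters have values in $\mathbb Z[\zeta]$. Modulo $1-\zeta$, equation (1) gives $\rho\equiv\rho^{(0)}$, that is, $\mu+\nu\equiv k+\lambda$. Distinct ring homomorphisms from the ring of integer matrices in $\mathcal A$ to $\mathbb F_p$ are linearly independent. So we may assume that
$$\nu\equiv k,\qquad\mu\equiv\lambda\pmod{1-\zeta}.$$

Conjugate elements of $\mathbb Z[\zeta]$ are congruent, so by (2) the characters $\mu$ and $\nu$ are not conjugate. Step 1 now shows that every $j\in\mathbb F_p^*$ fixes $\mu$ or $\nu$. A group is not the union of two proper subgroups, so $\mu$ or $\nu$ is rational.

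If $\nu$ is rational, the $k_i-\nu_i$ are positive multiples of $p$ with sum $3p$, so $r\le4$. Then $k,\lambda,\nu,\mu$ are all the irreducible characters, and $\mu$ is rational because the other three are.

Thus $\mu$ is rational in either event, and $f_\mu=p-1$. The $\lambda_i-\mu_i$ are multiples of $p$, not all zero, with sum zero. At least two are non-zero, say for $i=1,2$. By (F2),
$$\frac{6p^2}{p^2-1}=\langle\lambda-\mu,\lambda-\mu\rangle\ge p^2\Big(\frac1{k_1}+\frac1{k_2}\Big)>\frac{4p}3 .$$
This is false for $p\ge5$, which proves Step 2.

By Step 2, either $R_1$ is irreducible, or it has two distinct constituents interchanged by an automorphism fixing $\zeta$. Such an automorphism preserves every $R_j$. In both cases Step 1 gives $R_j\cong R_1$ for all $j\ne0$. So $\rho$ is rational, and (F1) gives the rank. ∎

Let $M\in\mathcal A$ be an integer matrix, with diagonal entries $c$. Since $\rho(M)$ is rational, (1) shows that $d_1(M),\dots,d_{p-1}(M)$ all equal one integer $\epsilon(M)$. Therefore
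$$k(M)+\tau(M)=3c+m\,\epsilon(M),\qquad \rho(M)=3c-\epsilon(M).\tag{3}$$
By the definition of $d_1$, the integers $\epsilon_i=\epsilon(A_i)$ satisfy
$$\epsilon_i\ge0,\qquad\sum_i\epsilon_i=3.\tag{4}$$

## 4. Case A: types II, III and IV

By (3), $k_i-\nu_i=p\epsilon_i$. So $\epsilon_i\ge1$ by (F3), and $r\le4$ by (4). By (F1), all irreducible characters of $\mathcal A$ are linear. Write $\tau=\alpha+\beta$. Then $V$ affords $k+p\alpha+p\beta+m\nu$.

Whenever $\epsilon_i=1$, put $s=s_i=k_i-m$. Then $\nu_i=s-1$, $\alpha_i+\beta_i=-s$ and $k_i^2+m\nu_i^2=p(m+s^2)$. The equation $\operatorname{tr}A_iA_i^{\mathsf T}=3pk_i$ becomes
$$|\alpha_i|^2+|\beta_i|^2=2k_i+s-s^2,\quad\text{equivalently}\quad|\alpha_i-\beta_i|^2=4m+6s-3s^2.\tag{5}$$
Similarly, $\operatorname{tr}A_i^3=k_i^3-\nu_i^3+p(\nu_i^3+\alpha_i^3+\beta_i^3)$ gives
$$\tfrac1p\operatorname{tr}A_i^3=k_i(k_i+\nu_i)+s(3\alpha_i\beta_i-2s+1).\tag{6}$$
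Hence
$$k_i\ \text{ divides }\ s(3\alpha_i\beta_i-2s+1).\tag{7}$$
If moreover $\alpha_i=\beta_i$, this common value is a rational algebraic integer $a$, and (5) gives
$$s=-2a,\qquad m=3a(a+1),\qquad k_i=a(3a+1).\tag{8}$$

### 4.1. Rank 3

We may take $\epsilon_1=1$. Exactly two of $\alpha,\beta,\nu$ coincide. All three are then rational, so the $A_i$ are symmetric.

If $\alpha=\beta$, then (8) and $k_2=n-1-k_1$ give type III. For $a=1$ the right side of (6) is $-12$, so $a\ne1$.

Otherwise we may assume $\beta=\nu$. Put $b=\nu_1$, so that $s=b+1$ and $\alpha_1=-2b-1$. Then (5) reads
$$2m=6b^2+3b-1.\tag{9}$$
Since $m$ is even, $b=4a+1$ for an integer $a$. So $p=48a^2+30a+5$ and $k_1=p+b=2(8a+3)(3a+1)$. This is type II. We show in §6 that $a$ is even.

### 4.2. Rank 4 with two paired orbitals

In rank 4 the characters $\alpha,\beta,\nu$ are distinct, every $\epsilon_i$ is 1, and $s_1+s_2+s_3=2$.

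Suppose that $A_3=A_2^{\mathsf T}$. Then some character is not real, so $\beta=\bar\alpha$. As $A_1$ is symmetric, $\alpha_1=\beta_1$, and (8) holds for $i=1$. Hence $s_2=s_3=a+1$.

Now take $i=2$, so that $s=a+1$ and $k_2=s(3s-2)$. By (5), $2\alpha_2\beta_2=2k_2+s-s^2$, whence
$$s(3\alpha_2\beta_2-2s+1)=k_2\Big(3s-\frac{s+1}2\Big).$$
By (7), $s$ is odd. This is type IV with $a$ even.

### 4.3. Rank 4 with all orbitals self-paired

Now $\alpha$ and $\beta$ are real. Number the orbitals so that $s=s_1>0$. By (5), $2\alpha_1\beta_1=2s^2-s-2k_1$. So (7) says that
$$w_1=\frac{s(2s-1)(3s-2)}{2m+2s}$$
is an integer.

By (F2), $\langle\tau,\tau\rangle=6$. Thus $\sum s_i^2/k_i=2=\sum s_i$, and so $\sum s_i/(m+s_i)=0$. Clearing denominators gives
$$(2m+3s)\,s_2s_3=2m(s^2-2s-m).\tag{10}$$
Consequently
$$w_2=\frac{3s^2(2s-1)}{2m+3s}=2s^2-s-2m-2s_2s_3$$
is also an integer.

Put $D=(\alpha_1-\beta_1)^2\ge0$. By (5), $3s^2+D=2(2m+3s)$. The mean inequality gives $3s^2D\le(2m+3s)^2$, and therefore
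$$0\le w_2-w_1=\frac{s(2s-1)D}{(2m+2s)(2m+3s)}\le\frac{4m+6s}{6m+6s}<1 .$$
So $D=0$, and (8) holds for $i=1$ with $a<0$.

Now (10) gives $s_2s_3=(a+1)^2$, while $s_2+s_3=2(a+1)$. Hence $s_2=s_3=a+1$. Finally, $k_2=m+a+1$ is the valency of a graph of odd order, so it is even. This is type IV with $a$ odd and negative.

## 5. Case B: type VII

By (3), $k_i+2\lambda_i=m\epsilon_i$. So each $k_i$ is even, and hence at least 4. Paired orbitals have the same $k_i$ and $\lambda_i$, and hence the same $\epsilon_i$. By (F2),
$$\sum_i\frac{\lambda_i^2}{k_i}=\frac{3p}{p+1}-1<2.\tag{11}$$

An index with $\epsilon_i=0$ contributes $k_i/4\ge1$ to this sum. So there is at most one such index, and it has $k_i=4$ or $6$. By (4), $r\le5$. Lemma 3 now gives $r=4$, with character degrees $1,p+1,p-1,p-1$.

We may take $(\epsilon_1,\epsilon_2,\epsilon_3)$ to be $(0,1,2)$ or $(1,1,1)$. Since $m=k_2+2\lambda_2$, (2) shows that $3\mid m$. Write $m=6q$ and $k_i=2y_i$. Substituting $\lambda_i=3q\epsilon_i-y_i$ in (11), we obtain
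$$\sum_i y_i=9q+1,\qquad\sum_i\frac{\epsilon_i^2}{y_i}=\frac{3q+2}{q(3q+1)}.\tag{12}$$

### 5.1. The pattern $(0,1,2)$

Here $A_1$ is symmetric and $y_1=-\lambda_1\in\{2,3\}$. Applying (3) to $A_1^2$ gives $y_1(y_1-1)=q\,\epsilon(A_1^2)$.

The eigenvalues of $A_1$ on $E_1$ are algebraic integers with sum $-\epsilon_1=0$. So the sum of their squares, which is $6y_1-\epsilon(A_1^2)$, is even. Hence $2q$ divides $y_1(y_1-1)$. This leaves three possibilities, and in each (12) gives a quadratic equation for $y=y_2$.

| $(q,y_1)$ | $y_2+y_3$ | $1/y_2+4/y_3$ | Equation |
|---|---|---|---|
| $(1,2)$ | $8$ | $5/4$ | $(y-4)(5y-8)=0$ |
| $(1,3)$ | $7$ | $5/4$ | $5y^2-23y+28=0$ |
| $(3,3)$ | $25$ | $11/30$ | $(y-10)(11y-75)=0$ |

The second equation has no real root. The first gives $p=7$ with subdegrees $4,8,8$. The third gives $p=19$ with subdegrees $6,20,30$.

### 5.2. The pattern $(1,1,1)$

For $i\ne j$ the matrix $A_iA_j^{\mathsf T}$ has zero diagonal. So (3) gives
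$$0\equiv k_ik_j+2\lambda_i\lambda_j\equiv6\lambda_i\lambda_j\pmod{6q},$$
and hence $q\mid y_iy_j$.

Let $e_1,e_2,e_3$ be the elementary symmetric functions of $y_1,y_2,y_3$. Then $q^2$ divides $e_1e_3$, which is a sum of three terms like $(y_1y_2)(y_1y_3)$. As $e_1=9q+1$, it follows that $q^2\mid e_3$. By (12), $q(3q+1)e_2=(3q+2)e_3$, so $3q+1$ also divides $e_3$. Hence, for some integer $h$,
$$e_3=(9-h)q^2(3q+1),\qquad e_2=(9-h)q(3q+2).$$
The inequality $3e_2\le e_1^2$ forces $h\ge1$.

Put $z_i=3q+1-y_i$ and $w=6-h(q+1)$. Expanding, and using (12), we find
$$z_1z_2z_3=2q(3q+1)w,\qquad\sum_i\frac{z_i^2}{y_i}=4+\frac2q\le6 .$$
The mean inequality gives $(z_1z_2z_3)^2\le8e_3$, that is,
$$(3q+1)w^2\le2(9-h)\le16.\tag{13}$$

If $|w|\ge2$, then (13) forces $q=h=1$. But then $w=4$, which violates (13). If $|w|=1$, then $h(q+1)$ is 5 or 7. So either $q=4$, which makes $p=25$, or $q=6$, which violates (13).

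Thus $w=0$, and we may assume $y_1=3q+1$. Then $y_2+y_3=6q$ and $y_2y_3=(9-h)q^2$, so $(y_2-y_3)^2=4hq^2$. Therefore $h=6/(q+1)$ is a square, which gives $h=1$ and $q=5$. So $p=31$, with subdegrees $32,20,40$.

In each of the three solutions of this section the pairs $(k_i,\epsilon_i)$ are distinct. So all orbitals are self-paired.

## 6. The parity of $a$ in type II

It remains to show that $a$ is even in type II, or equivalently that $p\equiv1\pmod4$. Keep the notation of §4.1. For every $j\in\mathbb F_p$, the space $L_j=V_\alpha\cap E_j$ is a line.

A generator of $L_1$ has no zeros. Otherwise all the conjugate lines $L_j$ with $j\ne0$ would vanish on one cycle of $g$. Then $V_\alpha$ would not separate the points of that cycle, contrary to primitivity.

An element of $P$ acts on each cycle as a power of $g$. It therefore commutes with $g$ and preserves $L_1$, so the three powers agree. Hence $P=\langle g\rangle$.

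Since $n$ is not a prime power, the minimal normal subgroup $N$ is non-abelian, and so perfect. Burnside's transfer theorem says that a Sylow subgroup central in its normaliser has a normal complement. Hence some $\gamma\in N$ induces on $P$ an automorphism of prime order $\ell$. We may take $\gamma$ to have $\ell$-power order.

We have $\ell\mid m$, so $\ell\ne3$ by (9). Thus $\gamma^\ell$ preserves each cycle of $g$. It also commutes with $g$, so it is a $p$-element, and therefore $\gamma^\ell=1$.

Suppose that $\ell\ge5$. Then $\gamma$ preserves each cycle and fixes exactly one point of each. Counting the neighbours of a fixed point gives $k_1\equiv0,1$ or $2\pmod\ell$. Since $k_1=m+b+1$, we get $b\equiv-1,0$ or $1$. By (9), $\ell$ then divides $2$, $-1$ or $8$, which is absurd.

So $\ell=2$, and $\gamma$ interchanges $L_j$ and $L_{-j}$. Identify $E_0$ with $\mathbb C^3$ using the indicator functions of the cycles, and let the real unit vector $u$ span $L_0$. On $E_0$, the matrix $A_1$ acts as the integer matrix
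$$bI+\tfrac p3J+(\alpha_1-b)uu^{\mathsf T}.$$
Since $p/3$ is not an integer, no coordinate of $u$ is zero. Now $\gamma$ sends $u$ to $\pm u$ and preserves at least one cycle, so it fixes $u$.

The determinant of $\gamma$ on $V_\alpha$ is therefore $(-1)^{(p-1)/2}$. It equals 1 because $N$ is perfect. Hence $p\equiv1\pmod4$, and the theorem is proved. ∎
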